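\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm,enumitem,mathrsfs}
\usepackage[top=2cm,left=2cm,right=2cm,bottom=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\cont}{\operatorname{Cont}}
\newcommand{\comp}{\operatorname{Comp}}
\newcommand{\moa}{\operatorname{MOA}}
\newcommand{\ep}{\operatorname{End}}
\newcommand{\sk}{\operatorname{Sk}}
\newcommand{\prob}{\operatorname{Prob}}
\newcommand{\homeo}{\operatorname{Homeo}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\scr}[1]{\mathscr{#1}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{question}[theo]{Question}
\numberwithin{equation}{section}
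\setlist[enumerate,1]{label={(\roman*)}}

\title{Generically hereditarily equivalent continua of every dimension and the complexity of their classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
A continuum is generically hereditarily equivalent (GHEC) if comeager many of its subcontinua are copies of it. Rosado Silva and Vejnar asked for a description of all such continua. We prove that classifying them is exactly as hard as classifying all compact metric spaces. They exist in every dimension, some of them contain every continuum, and they can be chosen to have a generic maximal chain. For Peano continua, where the arc and the generalized Wa\.zewski dendrites were the only known examples, we show that the classification is exactly as hard as that of countable graphs and that being GHEC is not a Borel property. We also answer the questions of Rosado Silva and Vejnar on the versions of this property for maximal chains.
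\end{abstract}

\section{Introduction}

A nondegenerate continuum is hereditarily equivalent (HEC) if all of its nondegenerate subcontinua are homeomorphic to it. The notion comes from a question of Mazurkiewicz from 1921, and it is very restrictive. The classical examples are the arc and the pseudo-arc \cite{Moi48}. A decomposable HEC is an arc \cite{Hen60}, every HEC is tree-like and so one-dimensional \cite{Coo70}, and the two classical examples are the only planar ones \cite{HO18}. Rosado Silva and Vejnar \cite{RV24} introduced a Baire category version of the notion.

\begin{defi}
A continuum $X$ is \textbf{generically hereditarily equivalent} (GHEC) if comeager many elements of its hyperspace of subcontinua $\cont(X)$ are homeomorphic to $X$.
\end{defi}

They proved that the generalized Wa\.zewski dendrites $W_M$ are GHEC and have a generic maximal chain, and they asked whether one can find all GHEC. They also considered a stronger property (strongly GHEC) and two versions for maximal chains (GCHEC and GCGHEC), which are recalled in Definition \ref{defs}. Our main theorem shows that the whole homeomorphism problem for compact metric spaces is contained in the classification of GHEC.

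\begin{theo}\label{mainA}
There is a Borel map assigning a continuum $X_Y$ to every nonempty compact subset $Y$ of the Hilbert cube, such that
$$X_Y\simeq X_{Y'}\iff Y\simeq Y'.$$
If $Y$ is a point, then $X_Y$ is an arc. Otherwise the following hold.
\begin{enumerate}
\item $X_Y$ is strongly GHEC.
\item If $Y$ has $n+1$ points, then $X_Y$ has dimension $n$ and embeds in $\bb R^{n+1}$. If $Y$ is infinite, then $X_Y$ contains a copy of every continuum.
\item GCGHEC holds for $X_Y$, but GCHEC does not.
\item $X_Y$ has a generic chain.
\end{enumerate}
\end{theo}

Zielinski \cite{Zie16} proved that homeomorphism of compacta is a complete orbit equivalence relation. The same was later shown for continua \cite{CG17}, Peano continua \cite{Cie17} and absolute retracts \cite{KV18}. By Theorem \ref{mainA}, every orbit equivalence relation of a Polish group is Borel reducible to homeomorphism of GHEC. In particular, GHEC cannot be classified by countable structures. Item (ii) shows that Cook's theorem has no generic analogue. Item (iii) gives a positive answer, already in the plane, to \cite[Question 1.5]{RV24}, which asks for a space satisfying GCGHEC but not GCHEC.

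A Peano GHEC is a dendrite \cite[Corollary 3.19]{RV24}, and \cite[Question 1.2]{RV24} asks whether it must be an arc or some $W_M$. The answer is negative (see Corollary \ref{notWM}), and we determine the complexity in this case too.

\begin{theo}\label{mainB}
There is a continuous map $\Gamma\mapsto X_\Gamma$ from graphs on $\bb N$ to GHEC dendrites such that $X_\Gamma\simeq X_{\Gamma'}$ if and only if $\Gamma$ and $\Gamma'$ are isomorphic. Moreover, the Peano GHEC do not form a Borel subset of $\cont([0,1]^{\bb N})$.
\end{theo}

The first statement is optimal, since homeomorphism of dendrites is Borel reducible to isomorphism of countable graphs \cite{CDM05}. The second rules out any characterization of Peano GHEC by a Borel condition.

In \cite{RV24}, GHEC is related to its versions for chains under the assumption of hereditary indecomposability, and \cite[Question 1.3]{RV24} asks for other properties with this effect. Local connectedness is such a property. It is also asked in \cite[Section 3.3]{RV24} whether a GHEC must have a generic chain, and this fails even for dendrites.

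\begin{theo}\label{mainC}
A nondegenerate Peano continuum is GHEC if and only if GCGHEC holds for it. There is a GHEC dendrite which satisfies GCHEC, is not strongly GHEC, and has no generic chain.
\end{theo}

We leave the following open.

\begin{question}
Are GHEC and GCGHEC equivalent for all continua? Does GCHEC hold for some continuum of dimension greater than one?
\end{question}

Generic chains are of interest in topological dynamics, because a minimal flow without a comeager orbit forces the universal minimal flow of a Polish group to be non-metrizable \cite{BMT17}. They do not exist on closed manifolds of dimension at least three or on the Hilbert cube \cite{GTZ21}, nor on many other Peano continua \cite{BCV24}. Theorem \ref{mainA}(iv) shows that dimension by itself is no obstruction.

The continuum $X_Y$ is an arc in which densely many points are blown up to copies of the simplex of probability measures on $Y$. Its layers taper off in the manner of the hairy arc \cite{AO93} and the Fra\"iss\'e fence \cite{BC21}, which inspired the construction, and its uniqueness is proved by an approximate intertwining in the style of Elliott. Simplices of measures play a related role in \cite{Sab16,Zie16}. For dendrites we use the back-and-forth method as in \cite{CD94,DMW19,RV24}, and the coding of a structure by its tree of tuples as in \cite{FS89}.

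\section{Preliminaries}

We write $X\simeq Y$ if $X$ and $Y$ are homeomorphic. The spaces $\comp(X)$ and $\cont(X)$ of nonempty compact subsets and of subcontinua of $X$ carry the Hausdorff metric $d_H$. We will often use that
\begin{equation}\label{sandwich}
A\subseteq B\subseteq C\quad\Longrightarrow\quad d_H(B,E)\le\max\{d_H(A,E),d_H(C,E)\}.
\end{equation}
A \emph{chain} of a continuum $X$ is a maximal subset of $\cont(X)$ linearly ordered by inclusion. Equivalently, it is the range of a continuous nondecreasing family of subcontinua which starts at a single point, called the \emph{root}, and ends at $X$. Any nested family of subcontinua extends to a chain. The chains form a compact subspace $\moa(X)$ of $\cont(\cont(X))$.

\begin{defi}[\cite{RV24}]\label{defs}
Let $X$ be a nondegenerate continuum.
\begin{itemize}
\item $X$ is \textbf{strongly GHEC} if it is GHEC and $\homeo(X)$ has a comeager orbit in $\cont(X)$.
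\item \textbf{GCHEC} holds for $X$ if, for comeager many chains $\mathcal C$, every nondegenerate member of $\mathcal C$ is homeomorphic to $X$.
\item \textbf{GCGHEC} holds for $X$ if, for comeager many chains $\mathcal C$, comeager many members of $\mathcal C$ are homeomorphic to $X$.
\item $X$ has a \textbf{generic chain} if $\homeo(X)$ has a comeager orbit in $\moa(X)$.
\end{itemize}
\end{defi}

A dendrite is a Peano continuum containing no simple closed curve; see \cite[Chapter X]{Nad92}. The arc joining $x$ and $y$ in a dendrite $X$ is denoted by $[x,y]$. A \emph{direction} at $x$ is a component of $X\setminus\{x\}$, and the \emph{order} of $x$ is the number of directions at $x$. The sets of endpoints (order one) and of branching points (order at least three) are $\ep(X)$ and $\mathcal B(X)$. We put $\sk(X)=X\setminus\ep(X)$. The set $\mathcal B(X)$ is countable, and the diameters of any sequence of pairwise disjoint connected subsets of $X$ tend to zero. For nonempty $M\subseteq\{3,4,\dots,\omega\}$, $W_M$ is the dendrite whose branching points have orders in $M$ and in which every arc contains points of each order in $M$.

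Every Peano continuum has a compatible convex metric \cite{Bin49}. For such a metric on a dendrite, the first point retraction onto a subcontinuum sends each point to its nearest point in that subcontinuum.

\begin{prop}[{\cite[Section 2]{DMW19}}]\label{extension}
Let $X,X'$ be nondegenerate dendrites in which every arc contains a branching point. Every bijection $\mathcal B(X)\to\mathcal B(X')$ preserving the relation $y\in[x,z]$ extends to a homeomorphism.
\end{prop}

\begin{theo}[{\cite[Theorem A.1]{MT13}}]\label{disintegration}
Let $p:Z\to Z'$ be a continuous open map of Polish spaces and let $A\subseteq Z$ have the Baire property. Then $A$ is comeager if and only if $A\cap p^{-1}(z)$ is comeager in $p^{-1}(z)$ for comeager many $z\in Z'$.
\end{theo}

\begin{theo}[Rosendal's criterion, {\cite[Proposition 3.2]{BMT17}}]\label{rosendal}
Let a Polish group act continuously and topologically transitively on a Polish space. Suppose that for every neighborhood $V$ of the identity, every nonempty open set $U$ contains a nonempty open set $U'$ such that $VW_1\cap W_2\ne\emptyset$ for all nonempty open $W_1,W_2\subseteq U'$. Then there is a comeager orbit.
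\end{theo}

Finally, the set of pairs of isomorphic graphs on $\bb N$ is not Borel \cite{FS89}.

\section{Generically hereditarily equivalent continua}

\subsection{Continua with convex layers}

Fix a nondegenerate compact convex set $K\subseteq\ell_2$. Let $S=S(K)$ be the set of maps $A:K\to K$ of the form
$$A(x)=rx+(1-r)z,\qquad r\in[0,1],\ z\in K.$$
We call $r=r(A)$ the \emph{ratio} of $A$ and identify the points of $K$ with the maps of ratio $0$. With the supremum metric, $S$ is compact, convex and closed under composition. The ratio is continuous and multiplicative, and
\begin{equation}\label{norms}
\|AB-A'B'\|\le\|A-A'\|+\|B-B'\|,\qquad \|A-AB\|\le\big(r(A)-r(AB)\big)\diam K.
\end{equation}
By the second inequality, every infinite product $A_1A_2\cdots$ converges in $S$. Its range is $\bigcap_nA_1\cdots A_nK$. We also note that
\begin{equation}\label{divide}
\text{if } r(A)>0 \text{ and } BK\subseteq AK,\text{ then } A^{-1}B\in S.
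\end{equation}
Indeed, $A^{-1}B$ has the form $x\mapsto\rho x+w$ and maps $K$ into $K$. So either it is the identity, or $\rho<1$ and its fixed point lies in $K$.

A \emph{loop} is a continuous map $\gamma:[0,1]\to S$ with $\gamma(0)=\gamma(1)=\id$ and $r(\gamma(u))>0$ for all $u$. The loops form a separable metric space $\Lambda$ under the supremum metric.

Next we describe an arc with convenient coordinates. Let $Q=\bb Q\cap(0,1)$, let $\Sigma$ be the set of finite words over $Q$, and let
$$T=Q^{\bb N}\cup\{\sigma u\ |\ \sigma\in\Sigma,\ u\in[0,1]\setminus Q\},$$
ordered lexicographically. This order has endpoints, and between any two of its points there is a point of the form $\sigma0$. It is complete, since a supremum can be computed letter by letter. Hence $T$ is an arc in the order topology.

The points extending $\sigma\in\Sigma$ form the interval $T_\sigma=[\sigma0,\sigma1]$. Define $c_\sigma:T\to[0,1]$ to be the letter following $\sigma$ on $T_\sigma$, to be $0$ on the left of $T_\sigma$, and to be $1$ on its right. This map is nondecreasing and onto, hence continuous.

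\begin{defi}
A \textbf{labeling} is a family $\lambda=(\lambda_\sigma)_{\sigma\in\Sigma}$ of loops such that $\lambda_\emptyset$ is constant and, for each $\sigma\in\Sigma$, the set $\{(q,\lambda_{\sigma q})\ |\ q\in Q\}$ is dense in $[0,1]\times\Lambda$.
\end{defi}

Labelings exist, because $Q$ splits into infinitely many dense sets. Given a labeling, put $\varphi_\sigma=\lambda_\sigma\circ c_\sigma$. This is a continuous map $T\to S$, equal to $\id$ outside $T_\sigma$. Enumerate $\Sigma$ as $\sigma_1,\sigma_2,\dots$ so that each word comes after its proper initial segments, and let
$$\Phi_n(t)=\varphi_{\sigma_1}(t)\cdots\varphi_{\sigma_n}(t),\qquad \Phi(t)=\lim_n\Phi_n(t).$$
Thus, for $t=t_1t_2\cdots$, we have the finite or infinite product
$$\Phi(t)=\lambda_{t_1}(t_2)\,\lambda_{t_1t_2}(t_3)\cdots,$$
which does not depend on the enumeration. Define
$$P=P(\lambda)=\{(t,y)\ |\ y\in\Phi(t)K\}=\bigcap_n\{(t,y)\ |\ y\in\Phi_n(t)K\}\subseteq T\times K,$$
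with the sum metric. Each $\Phi_n$ is continuous, so $P$ is compact. Let $\pi:P\to T$ be the projection. Its fibers, which we call \emph{layers}, are nonempty and convex. Therefore $P[J]=\pi^{-1}(J)$ is a continuum for each closed interval $J$. We call $t$ \emph{regular} if its layer is a point, that is, if $r(\Phi(t))=0$. Finite sequences are never regular.

Write $A_\sigma=\Phi(\sigma0)=\Phi(\sigma1)$, so that $A_{\sigma q}=A_\sigma\lambda_\sigma(q)$. For $s\in T_\sigma$ we have $\Phi(s)K\subseteq A_\sigma\lambda_\sigma(c_\sigma(s))K$. Moreover, for each $u\in[0,1]$ there is $s\in T_\sigma$ with $c_\sigma(s)=u$ and $\Phi(s)=A_\sigma\lambda_\sigma(u)$, namely $s=\sigma u$ or $s=\sigma u0$.

The next lemma says that every path inside a layer is imitated on both sides of that layer.

\begin{lem}\label{imitate}
Let $U\subseteq T$ be a nondegenerate interval, $t\in U$, $\eps>0$, and let $\beta:[0,1]\to S$ be continuous. There are a closed interval $J\subseteq U$ and a nondecreasing surjection $c:J\to[0,1]$ such that:
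\begin{enumerate}
\item for every $s\in J$, the set $\Phi(s)K$ lies in the $\eps$-neighborhood of $\Phi(t)\beta(c(s))K$;
\item for every $u\in[0,1]$ there is $s\in J$ with $\|\Phi(s)-\Phi(t)\beta(u)\|<\eps$.
\end{enumerate}
\end{lem}
\begin{proof}
By symmetry, assume that $U\supseteq[t,t']$ with $t<t'$. We first find $\sigma\in\Sigma$ and $u<1$ such that, for all $q\in Q$ slightly greater than $u$,
\begin{equation}\label{near}
T_{\sigma q}\subseteq[t,t']\quad\text{and}\quad\|A_\sigma\lambda_\sigma(q)-\Phi(t)\|<\eps/3.
\end{equation}
If $t$ is infinite, take an initial segment $\sigma u$ of $t$ so long that $\sigma1<t'$ and $\|A_{\sigma u}-\Phi(t)\|<\eps/3$. If $t$ is finite, then, not being the last point of $T$, it has the form $\sigma u$ with $u<1$ or the form $\sigma u1$. In both cases $\Phi(t)=A_\sigma\lambda_\sigma(u)$ and $t$ is the largest point of $c_\sigma^{-1}(u)$, so $c_\sigma(t')>u$. Now \eqref{near} follows from the continuity of $\lambda_\sigma$.

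Since $S$ is convex, there is a loop $\gamma$ with $\|\gamma(v)-\beta(3v-1)\|<\eps/3$ for $v\in[1/3,2/3]$: move $\beta$ slightly towards $\id$ and join its ends to $\id$ by segments. By the definition of a labeling, there is $\tau=\sigma q$ satisfying \eqref{near} and $\|\lambda_\tau-\gamma\|<\eps/3$. By \eqref{norms},
$$\|A_\tau\lambda_\tau(v)-\Phi(t)\beta(3v-1)\|<\eps\quad\text{for } v\in[1/3,2/3].$$
Take $J=c_\tau^{-1}[1/3,2/3]$ and $c=3c_\tau-1$.
\end{proof}

\begin{lem}\label{structure}
\begin{enumerate}
\item The regular points form a dense $G_\delta$ subset of $T$.
\item If $C\in\cont(P)$ and $J=\pi(C)$ is nondegenerate, then $C=P[J]$. The map $J\mapsto P[J]$ is a topological embedding of the space of nondegenerate closed intervals.
\item If $I\subseteq T$ is a nondegenerate closed interval, then the continua $P[J]$ with $J\subseteq I$ nondegenerate form a dense open subset of $\cont(P[I])$.
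\item The arc components of $P[I]$ are its layers.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The function $t\mapsto\diam\Phi(t)K$ is upper semicontinuous. By Lemma \ref{imitate}, applied to a constant path with value in $K$, each open set $\{t\ |\ \diam\Phi(t)K<1/n\}$ is dense.

(ii) Let $J$ be nondegenerate, $t\in J$ and $x\in K$. Apply Lemma \ref{imitate} to the constant path $x$ and to small intervals $U\subseteq J$ containing $t$. Together with (i), this shows:
\begin{equation}\label{dense}
\text{the one-point layers over the interior of $J$ are dense in } P[J].
\end{equation}
A continuum projecting onto $J$ contains all these layers, so it equals $P[J]$. The map $J\mapsto P[J]$ is upper semicontinuous by compactness and lower semicontinuous by \eqref{dense}. Its inverse is induced by $\pi$.

(iii) Openness follows from (ii). Any other subcontinuum has the form $\{t\}\times\Phi(t)C$ with $C\in\cont(K)$. As $K$ is a Peano continuum, there is a path $\beta$ in $K$ whose range is close to $C$. For a small interval $U\subseteq I$ containing $t$, Lemma \ref{imitate} gives $J$ such that $P[J]$ is close to $\{t\}\times\Phi(t)C$.

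(iv) Layers are convex. An arc not contained in a layer would equal some $P[J]$ with $J$ nondegenerate. By \eqref{dense}, a nondegenerate layer over $J$ would be a nowhere dense subcontinuum of this arc, which is impossible.
\end{proof}

Let $\lambda,\lambda'$ be labelings, with associated $\Phi,P$ and $\Phi',P'$. An increasing homeomorphism $g:J\to J'$ between closed intervals of $T$ is \textbf{admissible} if
\begin{equation}\label{lift}
(t,\Phi(t)x)\longmapsto\big(g(t),\Phi'(g(t))x\big),\qquad t\in J,\ x\in K,
\end{equation}
is a well-defined homeomorphism $P[J]\to P'[J']$. Inverses and compositions of admissible maps are admissible. Admissible maps on two adjacent intervals which agree at the common endpoint combine to an admissible map.

\begin{prop}\label{unique}
For any two labelings there is an admissible map $T\to T$.
\end{prop}
\begin{proof}
Fix positive numbers $\delta_\sigma$, $\sigma\in\Sigma$, with finite sum. By recursion on the length, we construct a bijection $\sigma\mapsto\sigma'$ of $\Sigma$ and increasing homeomorphisms $g_\sigma$ of $[0,1]$ with $g_\sigma(Q)=Q$, such that $\emptyset'=\emptyset$, $(\sigma q)'=\sigma'g_\sigma(q)$ and
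\begin{equation}\label{errors}
\|\lambda_\sigma-\lambda'_{\sigma'}\|<\delta_\sigma+\delta_{\sigma'},\qquad\|\lambda'_{\sigma'}-\lambda'_{\sigma'}\circ g_\sigma\|<\delta_\sigma.
\end{equation}
Suppose that $\sigma'$ is defined. Choose $\eta>0$ such that the second inequality holds whenever $g_\sigma$ moves points by at most $\eta$. We build $g_\sigma$ on $Q$ by back-and-forth, through finite increasing maps which fix $0$ and $1$ and move points by less than $\eta$.

Given a new $q\in Q$, the values allowed for $g_\sigma(q)$ are the rationals in a nonempty open interval. As $\lambda'$ is a labeling, one of them, say $q'$, satisfies $\|\lambda_{\sigma q}-\lambda'_{\sigma'q'}\|<\delta_{\sigma q}$. Symmetrically, given a new $q'$, we find an allowed preimage $q$ for which this distance is less than $\delta_{\sigma'q'}$. The resulting order isomorphism of $Q$ extends to the required $g_\sigma$.

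The formula $g(t_1t_2t_3\cdots)=g_\emptyset(t_1)g_{t_1}(t_2)g_{t_1t_2}(t_3)\cdots$ defines an order isomorphism of $T$ with $c_{\sigma'}\circ g=g_\sigma\circ c_\sigma$. By \eqref{errors}, the numbers
$$\eps_i=\sup_t\|\varphi_{\sigma_i}(t)-\varphi'_{\sigma_i'}(g(t))\|\le2\delta_{\sigma_i}+\delta_{\sigma_i'}$$
have finite sum. Use the enumeration $(\sigma_i')$ to define $\Phi_n'$, and write $\Phi=\Phi_n\Psi_n$ and $\Phi'=\Phi_n'\Psi_n'$, where $\Psi_n,\Psi_n'$ are the products of the remaining factors. The ratio of $\Phi_n(t)$ is positive and depends continuously on $t$. Hence
$$H_n(t,y)=\big(g(t),\Phi_n'(g(t))\,\Phi_n(t)^{-1}y\big)$$
is continuous on $P$. If $y=\Phi(t)x$, then $\Phi_n(t)^{-1}y=\Psi_n(t)x$. By \eqref{norms}, the distance from $H_n(t,y)$ to $(g(t),\Phi'(g(t))x)$ is at most
$$\|\Psi_n(t)-\Psi_n'(g(t))\|\le\sum_{i>n}\eps_i.$$
So $H_n$ converges uniformly, and its limit satisfies \eqref{lift}. Thus \eqref{lift} is well defined and continuous. The same argument for $g^{-1}$ gives a continuous inverse.
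\end{proof}

\begin{theo}\label{intervals}
Let $a<b$ be regular for $\lambda$ and let $a'<b'$ be regular for $\lambda'$. Then there is an admissible map $[a,b]\to[a',b']$. Moreover, admissible maps are uniformly dense among the increasing homeomorphisms $[a,b]\to[a',b']$.
\end{theo}
\begin{proof}
For $\sigma\in\Sigma$ and $u<v$ in $Q\cup\{0,1\}$, call the closure $J(\sigma,u,v)$ of $\{t\ |\ u<c_\sigma(t)<v\}$ a \emph{block}. Let $\ell:[0,1]\to[u,v]$ be the increasing affine bijection. Define an order isomorphism $j:T\to J(\sigma,u,v)$ by sending endpoints to endpoints and any other $t_1t_2\cdots$ to $\sigma\,\ell(t_1)\,t_2\cdots$. The formula $\mu_{q\rho}=\lambda_{\sigma\ell(q)\rho}$, for $q\in Q$ and $\rho\in\Sigma$, defines a labeling $\mu$, and
$$\Phi^\lambda(j(t))=A_\sigma\lambda_\sigma(\ell(t_1))\,\Phi^\mu(t).$$
The factor $A_\sigma\lambda_\sigma(\ell(t_1))$ has positive ratio and is continuous in $t$. So $j$ is admissible from $\mu$ to $\lambda$. By Proposition \ref{unique}, any block for $\lambda$ is carried onto any block for $\lambda'$ by an admissible map.

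Being regular, $a$ and $b$ are infinite sequences. Write $a|n$ for the initial segment of length $n$, and let $n$ be the largest number with $a|n=b|n$. For $k\ge1$ put
$$J_{-k}=J(a|(n+k),a_{n+k+1},1),\quad J_0=J(a|n,a_{n+1},b_{n+1}),\quad J_k=J(b|(n+k),0,b_{n+k+1}).$$
For each $k\in\bb Z$, the right endpoint of $J_k$ is the left endpoint of $J_{k+1}$, and these blocks cover $(a,b)$. Decompose $(a',b')$ into blocks $J_k'$ in the same way, and combine admissible maps $J_k\to J_k'$ into a map $g:[a,b]\to[a',b']$. Then \eqref{lift} is a bijection $P[a,b]\to P'[a',b']$ which is continuous over $(a,b)$. It is also continuous over $a$ and $b$, because the layers over $a'$ and $b'$ are points and $P'$ is compact. Hence $g$ is admissible.

Finally, let $g:[a,b]\to[a',b']$ be any increasing homeomorphism. For comeager many $t$, both $t$ and $g(t)$ are regular. Subdivide $[a,b]$ finely by such points and apply the first statement to each piece.
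\end{proof}

\begin{defi}
We denote by $X(K)$ the continuum $P[a,b]$, where $a<b$ are regular points for some labeling.
\end{defi}

By Theorem \ref{intervals}, the homeomorphism type of $X(K)$ does not depend on these choices. An affine homeomorphism between convex sets transports labelings, so this type depends only on the affine homeomorphism type of $K$.

\begin{cor}\label{strong}
$X(K)$ is strongly GHEC.
\end{cor}
\begin{proof}
By Lemma \ref{structure}, the continua $P[s,t]$ with $s,t$ regular and $a<s<t<b$ form a comeager subset of $\cont(P[a,b])$. By Theorem \ref{intervals}, each of them is homeomorphic to $X(K)$. Given two of them, $P[s,t]$ and $P[s',t']$, combine admissible maps $[a,s]\to[a,s']$, $[s,t]\to[s',t']$ and $[t,b]\to[t',b]$. This gives a homeomorphism of $X(K)$ carrying one onto the other.
\end{proof}

\subsection{GHEC and the classification of compacta}

All nondegenerate layers of $X(K)$ are homeomorphic to $K$, which by itself says little about $K$. More can be read from the way in which the layers converge to each other.

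\begin{lem}\label{recover}
If $X(K)\simeq X(K')$, then some homeomorphism $K\to K'$ carries the family $\{AK\ |\ A\in S(K)\}$ onto the family $\{AK'\ |\ A\in S(K')\}$.
\end{lem}
\begin{proof}
Let $F=\{t\}\times\Phi(t)K$ be a nondegenerate layer of $X(K)$. We claim that the subsets of $F$ which are Hausdorff limits of layers are exactly the sets $\{t\}\times\Phi(t)AK$ with $A\in S$. Each such set is a limit of layers by Lemma \ref{imitate}(ii), applied to the constant path $A$. Conversely, since $S$ is compact, a limit of layers contained in $F$ has the form $\{t\}\times BK$ with $B\in S$, and \eqref{divide} applies.

By Lemma \ref{structure}(iv), a homeomorphism $X(K)\to X(K')$ maps layers onto layers. Its restriction to $F$, read through the parametrizations of the two layers by $K$ and $K'$, is the required map.
\end{proof}

For a compact metrizable space $Y$, let $\prob(Y)$ be the compact convex set of Borel probability measures on $Y$ with the weak$^*$ topology. The Dirac measures form a copy of $Y$ in it.

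\begin{lem}\label{dirac}
Let $K=\prob(Y)$ be nondegenerate. Then $\mu\in K$ is a Dirac measure if and only if the sets $AK$, $A\in S(K)$, which contain $\mu$ are linearly ordered by inclusion.
\end{lem}
\begin{proof}
The sets $AK$ are exactly the sets $K_\nu=\{\mu\in K\ |\ \mu\ge\nu\}$, where $\nu$ is a nonnegative measure of mass at most one. If $\mu$ is a Dirac measure, then every $\nu\le\mu$ is a multiple of $\mu$, so the corresponding sets are nested. Otherwise $\mu=\nu_1+\nu_2$ with $\nu_1,\nu_2$ nonzero and mutually singular. Both $K_{\nu_1}$ and $K_{\nu_2}$ contain $\mu$, and the normalization of each $\nu_i$ belongs to only one of them.
\end{proof}

\begin{theo}\label{reduction}
There is a Borel map $Y\mapsto X_Y$ on $\comp([0,1]^{\bb N})$ such that $X_Y$ is an arc for degenerate $Y$ and $X_Y\simeq X(\prob(Y))$ otherwise. It satisfies $X_Y\simeq X_{Y'}\iff Y\simeq Y'$, as well as items (i) and (ii) of Theorem \ref{mainA}.
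\end{theo}
\begin{proof}
Embed $H=\prob([0,1]^{\bb N})$ affinely in $\ell_2$. The map $Y\mapsto\prob(Y)\subseteq H$ is continuous for the Hausdorff metric. For a nondegenerate compact convex $K\subseteq H$, let $p_K:H\to K$ be the nearest point retraction. For $A(x)=rx+(1-r)z$ in $S(H)$, put
$$A^K(x)=rx+(1-r)p_K(z).$$
Then $A^K$ depends continuously on $(A,K)$, and $A\mapsto A^K$ is a retraction of $S(H)$ onto the natural copy of $S(K)$ which preserves ratios. It induces a continuous surjection between the spaces of loops, so it takes labelings to labelings, and it does not change the regular points.

Fix a labeling for $H$ and regular points $a<b$. We obtain the copy
$$\bigcap_n\{(t,y)\ |\ t\in[a,b],\ y\in\Phi_n^K(t)K\}\subseteq T\times H$$
of $X(K)$, where $\Phi_n^K$ is computed from the induced labeling. The sets in this decreasing intersection depend continuously on $K$, so the intersection is a Borel function of $K$. This defines $X_Y$ for nondegenerate $Y$. To degenerate $Y$ we assign a fixed arc, which is not homeomorphic to any $X(K)$ by Lemma \ref{structure}(iv).

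If $Y\simeq Y'$, then $\prob(Y)$ and $\prob(Y')$ are affinely homeomorphic, so $X_Y\simeq X_{Y'}$. The converse follows from Lemmas \ref{recover} and \ref{dirac}. Item (i) is Corollary \ref{strong}.

If $Y$ has $n+1$ points, then $K=\prob(Y)$ is an $n$-simplex and $X(K)\subseteq T\times K$ embeds in $\bb R^{n+1}$. It has empty interior there by \eqref{dense}, so its dimension is at most $n$. It contains a copy of $K$, so the dimension equals $n$. If $Y$ is infinite, the nondegenerate layers are Hilbert cubes by Keller's theorem, so they contain every continuum.
\end{proof}

\subsection{Peano GHEC}

A \emph{template} is a pair $(D,m)$ of the following kind. The space $D$ is a countable simplicial tree without leaves, with each edge identified with $[0,1]$. We write $D_{\bb Q}$ for the set of rational points of the edges, including the vertices, and $m$ is a function $D_{\bb Q}\to\{2,3,\dots,\omega\}$. Directions in $D$ are defined as in dendrites. Given a dendrite $X$ and a map $f:\sk(X)\to D$, we call an arc in $\sk(X)$ \emph{straight} if $f$ maps it homeomorphically onto an arc of $D$. A direction $\delta$ at $x$ which begins with a straight arc determines a direction $f_*\delta$ at $f(x)$, and we say that $\delta$ lies over it.

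\begin{defi}
An \textbf{unfolding} of $(D,m)$ is a nondegenerate dendrite $X$ with a map $f:\sk(X)\to D$ such that:
\begin{enumerate}[label={(U\arabic*)}]
\item every arc in $\sk(X)$ can be cut at finitely many branching points into straight arcs;
\item $\mathcal B(X)=f^{-1}(D_{\bb Q})$;
\item if $b\in\mathcal B(X)$, exactly $m(f(b))$ directions at $b$ lie over each direction at $f(b)$;
\item if $\delta$ is a direction at $b\in\mathcal B(X)$ and $p\in D_{\bb Q}\cap f_*\delta$, then there is $c\in\delta$ such that $[b,c]$ is straight and $f(c)=p$.
\end{enumerate}
\end{defi}

In an unfolding, every arc contains a branching point, and $f$ maps $\mathcal B(X)$ onto $D_{\bb Q}$.

\begin{prop}\label{unfolding}
Every template has an unfolding, and any two of its unfoldings are homeomorphic.
\end{prop}
\begin{proof}
\underline{Existence:} We construct finite trees $R_0=\{0\}\subseteq R_1\subseteq\cdots$ in $\ell_2$ and define $f$ on them, starting with a vertex $f(0)$ of $D$. At step $n$ we either do nothing or attach a segment $x+[0,2^{-n}]e_n$ at a point $x\in R_{n-1}$ with $f(x)\in D_{\bb Q}$. The new segment is mapped by $f$, at constant speed, onto an arc $[f(x),p]$ with $p\in D_{\bb Q}$. We never allow more than $m(f(x))$ directions at $x$ over one direction at $f(x)$. There are two kinds of tasks.
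\begin{enumerate}[label={(\alph*)}]
\item Given $x$ over $D_{\bb Q}$ and a direction $e$ at $f(x)$, attach a segment at $x$ in a new direction over $e$, provided that there are fewer than $m(f(x))$ such directions.
\item Given $x$ over $D_{\bb Q}$, a direction $\delta$ at $x$ and $p\in D_{\bb Q}\cap f_*\delta$, fulfil (U4). To do this, choose a straight arc beginning at $x$ in $\delta$. Choose an interior point $x'$ of it which has order two in the current tree and lies over a point of $D_{\bb Q}$ strictly between $f(x)$ and $p$. Since $m\ge2$, we may attach at $x'$ a segment mapped onto $[f(x'),p]$.
\end{enumerate}
Points and directions can be named by indices of segments and elements of $D_{\bb Q}$. We follow a list, fixed in advance, in which every potential task occurs infinitely often, and we make all choices according to fixed enumerations. In this way $R_n$ depends on only finitely many values of $m$.

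Let $X$ be the closure of $R=\bigcup_nR_n$. It is the inverse limit of the trees $R_n$ under the coordinate projections, which are monotone. Hence it is a dendrite \cite[Theorem 10.36]{Nad92}. Since $R$ is connected and dense, it contains every cut point of $X$ and meets every direction at each of its points. By (a), every point of $R$ is a cut point. So $\sk(X)=R$, and (U1)--(U4) hold by construction.

\underline{Uniqueness:} Let $(X,f)$ and $(X',f')$ be unfoldings. Consider homeomorphisms $\psi:R\to R'$ with $f'\circ\psi=f$, where $R\subseteq X$ and $R'\subseteq X'$ are spanned by finitely many branching points. There is such a map between single points. We show that any $\psi$ extends to a given $x\in\mathcal B(X)\setminus R$.

The first point $b$ of $R$ on the way from $x$ is a branching point of $X$. By (U1), we may add the straight pieces of $[b,x]$ one at a time, so assume that $[b,x]$ is straight. Let $\delta$ be the direction at $b$ containing $x$. The tree $R$ meets finitely many directions at $b$ over $f_*\delta$, and their number is less than $m(f(b))$. The tree $R'$ meets the same number of directions at $\psi(b)$ over $f_*\delta$. By (U3), one such direction $\delta'$ is missed by $R'$. By (U4), there is $x'\in\delta'$ such that $[\psi(b),x']$ is straight and $f'(x')=f(x)$. Now $\psi$ extends to a map of $R\cup[b,x]$ onto $R'\cup[\psi(b),x']$.

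Going back and forth and using (U2), we obtain a bijection $\mathcal B(X)\to\mathcal B(X')$ preserving betweenness. Proposition \ref{extension} completes the proof.
\end{proof}

For an unfolding $X$, let $\scr G(X)$ be the set of nondegenerate $C\in\cont(X)$ such that, whenever $b\in C$ in (U4), the point $c$ can be found in $C$. Such a continuum meets every direction at every branching point of $X$ that it contains. It follows that $C$, with the restriction of $f$, is an unfolding of the same template.

\begin{theo}\label{unfoldGHEC}
If $X$ is an unfolding, then $\scr G(X)$ is comeager in $\cont(X)$. Consequently, $X$ is GHEC.
\end{theo}
\begin{proof}
There are countably many triples $(b,\delta,p)$ as in (U4). It suffices to show that, for each of them, the continua satisfying the corresponding requirement form a set with dense interior. The continua missing $b$ form an open set and satisfy it trivially. Let $C$ contain $b$.

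On a straight arc beginning at $b$ in $\delta$, choose distinct branching points $b_i\to b$ with $f(b_i)$ strictly between $f(b)$ and $p$. Since $m\ge2$, there is a direction $\delta_i$ at $b_i$ which misses this arc and lies over the direction containing $p$. The sets $\delta_i$ are pairwise disjoint, so their diameters tend to zero. By (U4) at $b_i$, there is $c_i\in\delta_i$ such that $[b,c_i]$ is straight and $f(c_i)=p$.

For large $i$, extend $[b,c_i]$ at both ends to an arc $[b',c']$ of small diameter. Then $C\cup[b',c']$ is close to $C$. Every continuum sufficiently near $C\cup[b',c']$ meets the direction at $b$ containing $b'$ and the direction at $c_i$ containing $c'$. Hence it contains $[b,c_i]$, as required. The last assertion follows from Proposition \ref{unfolding}.
\end{proof}

\begin{cor}\label{notWM}
There is a Peano GHEC which is neither an arc nor a generalized Wa\.zewski dendrite.
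\end{cor}
\begin{proof}
Take $D=\bb R$ with vertex set $\bb Z$, and let $m(0)=3$ and $m=2$ elsewhere. The unfolding has points of order $6$, but a straight arc over $[1,2]$ contains none of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
Let $D$ be the tree of finite sequences of natural numbers, each joined by an edge to its one-term extensions. For a graph $\Gamma$ on $\bb N$, the \emph{type} of $s=(s_1,\dots,s_n)$ consists of $n$, the set of pairs $(i,j)$ with $s_i=s_j$, and the set of pairs $(i,j)$ with $s_i$ adjacent to $s_j$. Code the types injectively by integers greater than one.

Let $m_\Gamma=\omega$ at the vertices of $D$. Inside the edge joining $s\ne\emptyset$ to its predecessor, let $m_\Gamma$ be the code of the type of $s$. Let $X_\Gamma\subseteq\prod_n[0,2^{-n}]$ be the unfolding of $(D,m_\Gamma)$ built in Proposition \ref{unfolding}, with $f(0)=\emptyset$. Each $R_n$ depends on a finite part of $\Gamma$, and $d_H(R_n,X_\Gamma)\le2^{-n}$. So $\Gamma\mapsto X_\Gamma$ is continuous. Isomorphic graphs give isomorphic templates, hence homeomorphic dendrites.

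Conversely, let $h:X_\Gamma\to X_{\Gamma'}$ be a homeomorphism. The points of infinite order are exactly those over vertices. Write $s\sim s'$ if $h$ maps some point over the vertex $s$ to a point over $s'$. For $b$ over $s$, consider the integers $k$ such that some arc beginning at $b$ has all its interior branching points of order $2k$. These are the codes of the types of the one-term extensions of $s$, together with the code of the type of $s$ if $s\ne\emptyset$. They determine the type of $s$. Hence $s\sim s'$ implies that $s$ and $s'$ have the same type. In particular, $\emptyset\sim\emptyset$.

Suppose that $b$ witnesses $s\sim s'$, and let $n\in\bb N$. Take a straight arc $[b,c]$ over the edge from $s$ to $sn$. The interior of $h([b,c])$ contains no point of infinite order, so it lies over a single edge at $s'$. Thus $h(c)$ lies over an end of this edge, which has the same length as $sn$. So $sn\sim s'n'$ for some $n'$. The symmetric statement holds as well. Therefore $\sim$ is a back-and-forth system of finite partial isomorphisms, and $\Gamma$ is isomorphic to $\Gamma'$.

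For the last statement, consider the dendrite $Z=X_\Gamma\cup(-X_{\Gamma'})$, whose two halves meet only at $0$. It depends continuously on $(\Gamma,\Gamma')$. If the graphs are isomorphic, identify their templates. Since $m_\Gamma(\emptyset)=\omega$, the union $Z$ is again an unfolding, so it is GHEC.

Conversely, suppose that $Z$ is GHEC. The subcontinua of $X_\Gamma\setminus\{0\}$ form a nonempty open subset of both $\cont(Z)$ and $\cont(X_\Gamma)$. Some element of this set is then homeomorphic to both $Z$ and $X_\Gamma$. In the same way $Z\simeq X_{\Gamma'}$, so the graphs are isomorphic. As graph isomorphism is not Borel, neither is the set of Peano GHEC.
\end{proof}

\subsection{GHEC and its versions for chains}

Following \cite{RV24}, for a nondegenerate continuum $X$ we use the compact space
$$\mathcal Z=\{(\mathcal C,C)\in\moa(X)\times\cont(X)\ |\ C\in\mathcal C\}$$
with its two surjective projections $\pi_1$ and $\pi_2$. The map $\pi_1$ is open, since a chain near $\mathcal C$ has a member near any given $C\in\mathcal C$.

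\begin{prop}\label{transfer}
Let $X$ be a nondegenerate dendrite. An analytic set $\scr G\subseteq\cont(X)$ is comeager if and only if $\scr G\cap\mathcal C$ is comeager in $\mathcal C$ for comeager many chains $\mathcal C$.
\end{prop}
\begin{proof}
It suffices to show that $\pi_2$ is open. Then, by Theorem \ref{disintegration}, both conditions say that $\pi_2^{-1}(\scr G)$ is comeager in $\mathcal Z$.

Use a convex metric. Let $(\mathcal C,C)\in\mathcal Z$ and $d_H(C,C')<\eps$. The first point retraction $\rho$ onto $C'$ moves the points of $C$ by less than $\eps$. Let $C''$ be $C\cup C'$, together with a shortest arc between $C$ and $C'$ if they are disjoint. Take a chain $\mathcal C'$ containing the nested family
$$\{\rho(A)\ |\ A\in\mathcal C,\ A\subseteq C\}\cup\{C'\}\cup\{C''\cup A\ |\ A\in\mathcal C,\ A\supseteq C\}.$$
The continua $\rho(A)$ and $C''\cup A$ are within $\eps$ of $A$. All other members of $\mathcal C'$ lie between $\rho(C)$ and $C''$, so they are within $\eps$ of $C$ by \eqref{sandwich}. Thus $(\mathcal C',C')$ is close to $(\mathcal C,C)$.
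\end{proof}

\begin{theo}\label{peanolink}
A nondegenerate Peano continuum $X$ is GHEC if and only if GCGHEC holds for it.
\end{theo}
\begin{proof}
Homeomorphism classes are analytic, so Proposition \ref{transfer} gives the result for dendrites. A Peano GHEC is a dendrite by \cite[Corollary 3.19]{RV24}. It remains to prove that $X$ is a dendrite if GCGHEC holds for it.

We claim that the pairs whose second coordinate is a tree are dense in $\mathcal Z$. Use a convex metric, and fix $(\mathcal C,C)\in\mathcal Z$ and $\eps>0$. Choose members $C_0\subseteq\dots\subseteq C_k=C$ of $\mathcal C$, starting with the root, with $d_H(C_{i-1},C_i)<\eps$. The open $\eps$-neighborhood $N_i$ of $C_i$ is arcwise connected. By attaching arcs in $N_i$ one at a time, each stopped where it first meets the tree built so far, we obtain trees $C_0=R_0\subseteq\dots\subseteq R_k$ with $R_i\subseteq N_i$ and $d_H(R_i,C_i)<\eps$. A chain containing these trees and all $\overline{N_k}\cup A$ with $C\subseteq A\in\mathcal C$ is within $2\eps$ of $\mathcal C$, by \eqref{sandwich}. This proves the claim.

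Tree-like continua form a $G_\delta$ subset of $\cont(X)$ \cite[Lemma 3.17]{RV24}. By Theorem \ref{disintegration} for $\pi_1$, comeager many chains have comeager many tree-like members. If GCGHEC holds, one of these members is homeomorphic to $X$. So $X$ is a tree-like Peano continuum, that is, a dendrite \cite[Exercise 10.50]{Nad92}.
\end{proof}

The next proof follows the idea of \cite[Lemma 4.3]{RV24}.

\begin{prop}\label{unfoldGCHEC}
Let $X$ be an unfolding. For comeager many chains $\mathcal C$, every nondegenerate $C\in\mathcal C$ meets all directions of $X$ at each point of $\sk(C)$ and is homeomorphic to $X$. In particular, GCHEC holds for $X$.
\end{prop}
\begin{proof}
By Theorem \ref{unfoldGHEC} and Proposition \ref{transfer}, we may assume that $\scr G(X)\cap\mathcal C$ is dense in $\mathcal C$. Then $C$ is a limit of members of $\scr G(X)$ contained in $C$. Let $b\in\sk(C)$. Since $C$ meets two directions at $b$, so does one of these members $C'$, and hence $b\in C'$. If $b\in\mathcal B(X)$, then $C'$ meets all directions at $b$, and the points $c$ required by (U4) can be found in $\sk(C')\subseteq\sk(C)$. If $b\notin\mathcal B(X)$, there are only two directions at $b$. Thus $C$ is an unfolding of the same template, and Proposition \ref{unfolding} applies.
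\end{proof}

\section{Generic maximal chains}

\subsection{Properties of generic chains of $X(K)$}

Write $X=X(K)=P[I]$, where $I$ has regular endpoints, and identify $I$ with $[0,1]$. If a chain $\mathcal D$ of $I$ has a regular root, then its \emph{lift} $\{P[J]\ |\ J\in\mathcal D\}$ is a chain of $X$. Indeed, $J\mapsto P[J]$ is continuous at nondegenerate intervals by Lemma \ref{structure}(ii), and at the root because the layer there is a point. The chains with a regular root form a dense $G_\delta$ subset of $\moa(I)$, by Lemma \ref{structure}(i) and \cite[Lemma 4.13]{RV24}.

\begin{lem}\label{lifting}
Lifting is a homeomorphism from the set of chains of $I$ with a regular root onto a dense $G_\delta$ subset of $\moa(X)$.
\end{lem}
\begin{proof}
The projection $\pi$ induces a continuous map $\moa(X)\to\moa(I)$ of compact spaces. By Lemma \ref{structure}(ii), the only preimage of a chain with a regular root is its lift. So lifting is a homeomorphism onto a $G_\delta$ set. It remains to approximate a chain $\mathcal C$ whose root lies in a nondegenerate layer $F=\{t\}\times\Phi(t)K$.

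Every member of $\mathcal C$ is comparable with $F$, so $F\in\mathcal C$. Given $\eps>0$, choose members $C_0\subseteq\dots\subseteq C_k=F$, starting with the root, with $d_H(C_{i-1},C_i)<\eps$. Small open neighborhoods of $C_i$ in $F$ are path connected. Hence there are a path $\beta$ in $K$ and numbers $0<u_0<\dots<u_k=1$ such that $\beta$ is constant on $[0,u_0]$ and $\{t\}\times\Phi(t)\beta([0,u_i])$ is within $\eps$ of $C_i$ for each $i$.

Let $U\subseteq I$ be a nondegenerate closed interval containing $t$ with $\diam U<\eps$ and $d_H(P[U],F)<\eps$. Take $J$ and $c$ from Lemma \ref{imitate}. Choose a regular $s_0\in J$ with $c(s_0)<u_0$, and $s_i\in J$ with $c(s_i)=u_i$ for $i\ge1$. Then $P[s_0,s_i]$ is within $3\eps$ of $C_i$ for all $i\ge 0$. Let $\mathcal D$ be a chain of $I$ containing the sets $[s_0,s_i]$ and all $U\cup\pi(C)$ with $F\subseteq C\in\mathcal C$. By \eqref{sandwich}, its lift is within $4\eps$ of $\mathcal C$.
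\end{proof}

\begin{theo}\label{notGCHEC}
GCGHEC holds for $X(K)$, and GCHEC does not.
\end{theo}
\begin{proof}
By Proposition \ref{transfer} for the arc, comeager many chains of $I$ have comeager many members which are nondegenerate intervals with regular endpoints. Lemma \ref{lifting} and Theorem \ref{intervals} now give GCGHEC.

Let $\mathcal D$ be any chain of $I$ with a regular root, and let $t\in I$ be a point which is not regular. The least $J\in\mathcal D$ containing $t$ is nondegenerate and has $t$ as an endpoint. So $P[J]$ has a nondegenerate arc component which does not separate it, namely the layer over $t$. In $X$, every nondegenerate arc component separates. Thus $P[J]\not\simeq X$, and GCHEC fails by Lemma \ref{lifting}.
\end{proof}

\subsection{Generic chains of $X(K)$ are ambiently equivalent}

\begin{theo}\label{genericchain}
$X(K)$ has a generic chain.
\end{theo}
\begin{proof}
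Let $\scr J$ be the space of decreasing involutions $\iota$ of $I$ whose fixed point is regular, with the uniform metric. To $\iota$ we associate the chain $\{[s,\iota(s)]\ |\ s\le\iota(s)\}$. If intervals are regarded as points of a triangle, chains of $I$ become monotone curves from the diagonal to the corner $(0,1)$. The chains coming from $\scr J$ are the curves with a regular root and no horizontal or vertical segment. They form a dense $G_\delta$ set, on which the topology is that of uniform convergence of $\iota$.

By Lemma \ref{lifting}, we may thus identify $\scr J$ with a dense $G_\delta$ subset of $\moa(X)$. It is invariant under $\homeo(X)$, because homeomorphisms permute the layers. An admissible $g:I\to I$ acts, through \eqref{lift}, by $\iota\mapsto g\iota g^{-1}$. Any two elements of $\scr J$ are conjugate by an increasing homeomorphism of $I$. Such a homeomorphism is a limit of admissible maps by Theorem \ref{intervals}, so the action on $\scr J$ is topologically transitive. We now verify the hypothesis of Theorem \ref{rosendal}.

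\underline{Choice of the smaller open set:} Fix $\eps>0$ and a nonempty open $\scr U\subseteq\scr J$. The set $E$ of points whose layers have diameter at least $\eps$ is closed and nowhere dense, and it contains no regular point. We can choose $\iota\in\scr U$ with $E\cap\iota(E)=\emptyset$. Indeed, start with any element of $\scr U$, and cover the image of the part of $E$ left of the fixed point by finitely many short disjoint intervals. A small homeomorphism of the right half moves these intervals off $E$.

Choose a finite union $N\subseteq(0,1)$ of disjoint nondegenerate closed intervals with regular endpoints, such that $E\subseteq\operatorname{int}N$ and $N\cap\iota(N)=\emptyset$. By compactness, there is $\eta>0$ such that
\begin{equation}\label{small}
x,y\in X,\quad\pi(x),\pi(y)\notin\operatorname{int}N,\quad|\pi(x)-\pi(y)|<\eta\quad\Longrightarrow\quad d(x,y)<\eps.
\end{equation}
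By adding finitely many short intervals to $N$, keeping the properties above, we arrange that all components of $I\setminus(N\cup\iota(N))$ are shorter than $\eta/2$.

Let $\scr U'\subseteq\scr U$ be a ball about $\iota$ of radius less than $\eta/8$. We take it so small that, for all $\iota_1\in\scr U'$, the sets $N$ and $\iota_1(N)$ are disjoint and their components are arranged in the same order as those of $N$ and $\iota(N)$.

\underline{Construction of a small homeomorphism:} Let $\iota_1,\iota_2\in\scr U'$. Define $g$ to be the identity on $N$ and $\iota_2\iota_1$ on $\iota_1(N)$, and let it send the fixed point of $\iota_1$ to that of $\iota_2$. This partial map is increasing and satisfies $g\iota_1=\iota_2g$. Extend it to an increasing homeomorphism, first arbitrarily on the left of the fixed point of $\iota_1$, and then on the right by the rule $g\iota_1=\iota_2g$. By the choice of $N$ and $\scr U'$, it moves every point by less than $\eta$.

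Apply Theorem \ref{intervals} to the closure of each component of $I\setminus N$. We obtain admissible maps $g_n\to g$ which are the identity on $N$ and move points by less than $\eta$. The corresponding homeomorphisms \eqref{lift} of $X$ are the identity over $N$, and by \eqref{small} they move all points by less than $\eps$. Since $g_n\iota_1g_n^{-1}\to\iota_2$, the hypothesis of Theorem \ref{rosendal} holds.
\end{proof}

Theorems \ref{reduction}, \ref{notGCHEC} and \ref{genericchain} together prove Theorem \ref{mainA}.

\subsection{A GHEC dendrite without a generic chain}

Let $D=\bb R$ with vertex set $\bb Z$, let $m:\bb Q\to\{2,3,\dots\}$ be injective, and let $(X,f)$ be the unfolding constructed in Proposition \ref{unfolding}. It is GHEC and satisfies GCHEC, by Theorem \ref{unfoldGHEC} and Proposition \ref{unfoldGCHEC}. In view of Theorem \ref{peanolink}, the following result completes the proof of Theorem \ref{mainC}.

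\begin{theo}
The dendrite $X$ is not strongly GHEC and has no generic chain.
\end{theo}
\begin{proof}
A branching point $b$ has order $2m(f(b))$. Hence every homeomorphism of $X$ preserves $f$ on $\mathcal B(X)$, and so on $\sk(X)$ by continuity along arcs. The fibers of $f$ are countable, since $\sk(X)$ is a countable union of straight arcs. For $C\in\cont(X)$, the set $E(C)=\ep(C)\cap\sk(X)$ is countable \cite[Proposition 3.1]{RV24}.

\underline{Subcontinua:} Suppose that there is a comeager orbit in $\cont(X)$. The set $f(E(C))$ is constant on it, so there is a countable $N\subseteq\sk(X)$ containing $E(C)$ for comeager many $C$. For each $x\in N$, the continua which miss $x$ or meet two directions at $x$ form a dense open set. Hence $E(C)=\emptyset$ for comeager many $C$.

On the other hand, let $C\in\scr G(X)$ with $C\ne X$, and let $x$ be the first point of $C$ on the way from a point outside $C$. Then $C$ misses a direction at $x$, so $x$ is not a branching point of $X$. It follows that $x\in E(C)$. This contradicts Theorem \ref{unfoldGHEC}.

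\underline{Chains:} We first show, as in \cite[Theorem 4.14(iii)]{RV24}, that for distinct $b,x\in\sk(X)$, comeager many chains have no member with both $b$ and $x$ as endpoints. Consider the chains having a member which misses one of these points and meets two directions at the other. They form an open set, and they have the stated property.

This open set is dense. Indeed, let $\mathcal C$ be a chain which, say, reaches $b$ no later than $x$. Let $V$ be a small closed connected neighborhood of $b$ missing $x$. Some $C\in\mathcal C$ meets $V$ and misses $x$. Replace each member $A\supseteq C$ by $A\cup V$ and complete the resulting family to a chain. This chain is close to $\mathcal C$ and belongs to the open set.

For a chain $\mathcal C$ and a branching point $b$ other than its root, let $C_b$ be the least member containing $b$. The smaller members lie in the direction at $b$ containing the root, so $b\in\ep(C_b)$. Put
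$$F(\mathcal C)=\bigcup_b\big(E(C_b)\setminus\{b\}\big).$$
The countable set $f(F(\mathcal C))$ is constant on orbits. If there were a generic chain, $F(\mathcal C)$ would lie in a fixed countable set for comeager many $\mathcal C$. By the previous two paragraphs, it would then be empty for comeager many $\mathcal C$. We show that this is not so.

The endpoints of $X$ are dense, and the continua missing a given endpoint form a dense open set. So comeager many subcontinua are nowhere dense. By Proposition \ref{transfer}, comeager many chains $\mathcal C$ have a nondegenerate nowhere dense member $C$ and satisfy the conclusion of Proposition \ref{unfoldGCHEC}. Choose $b\in\mathcal B(X)\cap C$ other than the root, and let $\delta$ be the direction at $b$ containing the root. As $C_b\subseteq C$ is nowhere dense, there is $y\in\delta\setminus C_b$. The first point $x$ of $C_b$ on the way from $y$ lies in $\delta\cap\sk(X)$, and $C_b$ misses a direction at $x$. By Proposition \ref{unfoldGCHEC}, $x\in\ep(C_b)$. Hence $x\in F(\mathcal C)$, and $F(\mathcal C)$ is nonempty.
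\end{proof}

\end{document}
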